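\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}

\title[Realized covariations of parabolic SPDEs]{A Short Proof of the Limit Theorems for Realized Covariations of Parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60H15, 60F05, 62G05}
\keywords{Stochastic partial differential equations, realized covariation, infill asymptotics, Gaussian decoupling}

\begin{document}

\begin{abstract}
Petersson and Schroers obtained convergence rates and a central limit theorem for the realized covariation of a linear parabolic SPDE observed continuously in space, through local averages, or at points. We give one short proof for all three schemes. It rests on Gaussian decoupling and on two inequalities for the increments of a scalar Ornstein--Uhlenbeck process. The estimator is compared directly with a sum of i.i.d.\ operators, so the classical central limit theorem in Hilbert space is the only limit theorem we use. For pointwise sampling, the original central limit theorem fails in two exceptional ranges of parameters. We give counterexamples and a corrected condition there.
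\end{abstract}
\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}
In a parabolic stochastic partial differential equation (SPDE), the spatial structure of the random forcing is described by a covariance operator. To check a model for this operator against data, one needs an estimator that does not require knowledge of the drift, together with its limiting distribution. This article shows that the asymptotic theory of such an estimator follows from a few elementary inequalities.

Let $\cD\subset\R^d$, $d\le3$, be a bounded Lipschitz domain and let $H=L^2(\cD)$. The equation is
\begin{equation}\label{eq:spde}
\dd X_t+AX_t\dd t=\dd W_t,\qquad t\ge0,
\end{equation}
where $A$ is positive and self-adjoint and $W$ is a Wiener process with trace-class covariance $Q$. The solution is recorded with time step $\Delta$ through an observation operator $O$, and $Q$ is estimated by the normalized realized covariation
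\begin{equation}\label{eq:rv}
\widehat Q:=\frac1T\sum_{i=1}^{n}\big(OX_{i\Delta}-OX_{(i-1)\Delta}\big)^{\otimes2},\qquad n:=\lfloor T/\Delta\rfloor .
\end{equation}

The main results of Petersson and Schroers \cite{PS} are bounds on the bias and variance of $\widehat Q$ (their Theorem~4.7) and a central limit theorem in the Hilbert--Schmidt norm (their Theorem~4.13). We reprove both, together with consistency (their Theorem~2.1). Consistency and the rates are obtained as stated there. The central limit theorem needs two corrections. Its limiting covariance carries a factor $1/T$, and for pointwise sampling the stated mesh condition is insufficient in two exceptional ranges of parameters. Outside these ranges we assume nothing beyond \cite{PS}; see Remark~\ref{rem:compare}.

The argument of \cite{PS}, which is the only earlier proof we know of, uses ten lemmas. It compares $\widehat Q$ with the semigroup-adjusted realized covariation of Benth, Schroers and Veraart \cite{BSV22,BSV24} by expanding fourth moments and bounding several double sums over time. It then treats the spatial discretization of the adjusted estimator. For pointwise data this requires a tightness argument based on interpolation of Schatten classes. Finally, it invokes the limit theory of \cite{BSV24}.

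We replace these steps by one observation. Let $U_i,V_i$ be centered and jointly Gaussian in $H$. Then
\[
\E\Big\|\sum_ia_iU_i\Big\|^2\le\sigma^2\sum_ia_i^2\ \text{ for all }a
\quad\Longrightarrow\quad
\Var\Big(\sum_iU_i\otimes V_i\Big)\le2\sigma^2\sum_i\E\|V_i\|^2 .
\]
The increments of the stochastic convolution satisfy the hypothesis because, along each eigenvector of $A$, they are a moving average of orthogonal variables with absolute weights summing to at most $2$. Taking both $U_i$ and $V_i$ to be these increments, as seen through $O$, gives the variance bound. Taking their sums and differences with the increments of $W$ gives the central limit theorem, and nothing need be known about the dependence among the differences. The bias is handled in the eigenbasis of $A$, where the covariance of an increment is the entrywise product of $Q$ with an explicit Gram matrix.

The tools are classical. The implication above is a case of Gaussian decoupling by rotation (see \cite{dlPG}), and the bound that we use for entrywise products is Schur's \cite{Schur}. Sample covariances of dependent Gaussian vectors are studied, for example, in \cite{CZL} in finite dimensions and in \cite{DZ} for stationary sequences in Hilbert space. Computing with one Ornstein--Uhlenbeck mode at a time is common in high-frequency statistics for SPDEs \cite{BT,HT}. From \cite{PS} we keep the bound on the interpolation operator through point evaluations, the splitting of the interpolation bias into three factors, and the geometric sum for the initial value. No result of \cite{PS} or \cite{BSV22,BSV24} is used.

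Section~\ref{sec:cons} states consistency and Section~\ref{sec:samp} describes the sampling schemes. The rates and the central limit theorem are in Section~\ref{sec:asym}. The proofs are in Appendix~\ref{sec:proofs}.

\subsection{Preliminaries and notation}
We write $\|\cdot\|$ for the norm of $H$ and for the operator norm, $\|\cdot\|_\HS$ for the norm of the space $\mathcal L_2(H)$ of Hilbert--Schmidt operators, and $|\cdot|$ for the Euclidean norm. Let $(u\otimes v)w=\langle v,w\rangle u$ and $u^{\otimes2}=u\otimes u$. The map $\sym B=(B+B^*)/2$ is a contraction on $\mathcal L_2(H)$. For a random operator $F$ we put $\Var F=\E\|F-\E F\|_\HS^2$. The Sobolev--Slobodeckij space of order $r$ on $\cD$ is $H^r$, and $|\cdot|_{H^r(K)}$ is the top-order seminorm on a set $K$.

We write $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. Fix any $T_0>0$. Throughout, $T\ge T_0$, $\Delta\le1\wedge T_0$, and the mesh size satisfies $h\le1$. Constants implied by $\lesssim$ do not depend on $T$, $\Delta$, $h$ or the time index $i$.

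\section{Consistency under perfect spatial observations}\label{sec:cons}

Let $W$ be a $Q$-Wiener process with respect to a normal filtration $(\mathcal F_t)$; see \cite{DPZ}. The initial value $X_0$ is $\mathcal F_0$-measurable and hence independent of $W$.

\begin{assumption}\label{as:basic}
$A$ is self-adjoint and positive definite with compact inverse, $Q$ has finite trace, and $\E\|X_0\|^4<\infty$.
\end{assumption}

Choose an orthonormal basis with $Ae_k=\lambda_ke_k$ and $0<\lambda_1\le\lambda_2\le\cdots$. We identify operators with their matrices in this basis. Let $\Pi_N$ be the orthogonal projection onto the span of $e_1,\dots,e_N$, with $\Pi_0=0$. For $r\geq0$ let $\dot H^r$ be the domain of $A^{r/2}$, with norm $\|v\|_r=\|A^{r/2}v\|$. With $S(t)=e^{-tA}$, the mild solution of \eqref{eq:spde} is
\[
X_t=S(t)X_0+Y_t,\qquad Y_t=\int_0^tS(t-u)\dd W_u .
\]

\begin{theorem}\label{thm:cons}
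Let $O=I$. Under Assumption~\ref{as:basic}, $\E\|\widehat Q-Q\|_\HS^2\to0$ as $\Delta\to0$.
\end{theorem}

\section{Sampling setting}\label{sec:samp}

A mesh of size $h$ divides $\overline\cD$ into finitely many cells of diameter at most $h$. Meshes are non-degenerate: each cell is star-shaped with respect to a ball whose diameter is at least a fixed multiple of that of the cell. They need not be nested or quasiuniform. There are three observation operators.
\begin{enumerate}[label=(\Alph*)]
\item (Continuous sampling) $O=I$.
\item (Local averages) $O=P_h$ replaces a function by its mean on each cell. This is an orthogonal projection in $H$.
\item (Pointwise sampling) The domain is polygonal, the cells are simplices, and $O=I_h$ is piecewise linear interpolation at the vertices.
\end{enumerate}
In case (C) we set $I_hY_t:=\int_0^tI_hS(t-u)\dd W_u$, as in \cite{PS}. The proof of Lemma~\ref{lem:incr} shows that these integrals exist under Assumption~\ref{as:Ih} below.

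We need the following standard approximation properties.

\begin{lemma}\label{lem:obs}
\begin{enumerate}[label=(\roman*)]
\item If $\dot H^1\hookrightarrow H^1$, then $\|v-P_hv\|\lesssim h^r\|v\|_r$ for $0\le r\le1$.
\item If $\dot H^2\hookrightarrow H^2$, then $\|v-I_hv\|\lesssim h^r\|v\|_r$ for $d/2<r\le2$, and $\|A^{-s/2}\|_\HS+\|I_hA^{-s/2}\|_\HS\lesssim1$ for $s>d/2$.
\end{enumerate}
\end{lemma}

\section{Asymptotic theory}\label{sec:asym}

\subsection{Regularity conditions}
The conditions are those of \cite{PS}, one for each scheme. That paper verifies them for Mat\'ern kernels and for negative powers of the Laplacian.

\begin{assumption}\label{as:rate}
Assumption~\ref{as:basic} holds, and $\gamma,\iota\ge0$ satisfy $\|A^{\gamma/2}Q\|_\HS<\infty$ and $\E\|X_0\|_\iota^4<\infty$.
\end{assumption}

\begin{assumption}\label{as:Ph}
Assumption~\ref{as:rate} holds and $\dot H^1\hookrightarrow H^1$.
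\end{assumption}

\begin{assumption}\label{as:Ih}
Assumption~\ref{as:rate} holds with $\iota>d/2$, and $\dot H^2\hookrightarrow H^2$. There are $\beta\ge0$, $\alpha>(\beta+d-1)/2$ and $\zeta,\eta>(d/2-1)_+$ such that
\[
\|A^{\alpha/2}Q^{1/2}\|<\infty,\qquad\|A^{\zeta/2}QA^{\eta/2}\|<\infty .
\]
\end{assumption}

Under Assumption~\ref{as:Ih} we fix any $\psi\in(d/2,1+\zeta)$ and $\epsilon\in(0,1+\eta-d/2]$, and put
\[
p:=\psi\wedge2,\qquad\tilde\epsilon:=(\psi-\zeta)_++(d/2-\eta+\epsilon)_+ .
\]

\subsection{Convergence rates}

\begin{theorem}\label{thm:rates}
\begin{enumerate}[label=(\Alph*)]
\item For $O=I$, under Assumption~\ref{as:rate},
\begin{align*}
\|\E\widehat Q-Q\|_\HS^2&\lesssim\Delta^{\gamma\wedge2}+T^{-2}\Delta^{2(\iota\wedge1)},\\
\Var\widehat Q&\lesssim T^{-1}\Delta+T^{-2}\Delta^{2(\iota\wedge1)}.
\end{align*}
\item For $O=P_h$, under Assumption~\ref{as:Ph}, the same bounds hold with $h^{2(\gamma\wedge1)}$ added to the first.
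\item For $O=I_h$, under Assumption~\ref{as:Ih},
\begin{align*}
\|\E\widehat Q-Q\|_\HS^2&\lesssim\Delta^{\gamma\wedge2}+\Delta^{-\tilde\epsilon}h^{2p}+T^{-2}\big(\Delta^{2(\iota\wedge1)}+h^{4(\iota\wedge2)}\big),\\
\Var\widehat Q&\lesssim T^{-1}\Delta^{\beta\wedge1}+T^{-2}h^{4(\iota\wedge2)}.
\end{align*}
\end{enumerate}
\end{theorem}

Adding the two bounds gives the mean square error estimates of \cite[Theorem~4.9]{PS}.

\subsection{Asymptotic normality}
Let $Z_i=W_{i\Delta}-W_{(i-1)\Delta}$, and let $\Gamma B=Q(B+B^*)Q$ for $B\in\mathcal L_2(H)$.

\begin{theorem}\label{thm:clt}
Fix $T$, let $\Delta\to0$, and let Assumption~\ref{as:rate} hold with $\gamma\ge1$ and $\iota\ge1/2$. Suppose that one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item $O=I$.
\item $O=P_h$, Assumption~\ref{as:Ph} holds, and $h=o(\Delta^{1/2})$.
\item $O=I_h$, Assumption~\ref{as:Ih} holds with $\beta\ge1$, $h=\cO(\Delta^\kappa)$ for $\kappa:=(1+\tilde\epsilon)/(2p)$, and
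\begin{equation}\label{eq:extra}
h=o(\Delta^{1/4}),\qquad h=\cO(\Delta^{1-\iota}).
\end{equation}
\end{enumerate}
Then
\begin{equation}\label{eq:linear}
\E\Big\|\widehat Q-Q-\frac1T\sum_{i=1}^n\big(Z_i^{\otimes2}-\Delta Q\big)\Big\|_\HS^2=o(\Delta),
\end{equation}
and $\Delta^{-1/2}(\widehat Q-Q)$ converges in distribution in $\mathcal L_2(H)$ to $N(0,\Gamma/T)$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:compare}
In \cite[Theorem~4.13]{PS} the limit is given as $N(0,\Gamma)$, which is correct for $T=1$, and \eqref{eq:extra} does not appear. Since $\kappa\ge1/4$, condition \eqref{eq:extra} follows from $h=\cO(\Delta^\kappa)$ except in two cases:
\begin{enumerate}[label=(\roman*)]
\item $\kappa=1/4$, which means $\tilde\epsilon=0$ and $\psi\ge2$;
\item $\kappa<1-\iota$, which forces $d=1$ and $\iota<3/4$.
\end{enumerate}
In both cases the theorem is false without \eqref{eq:extra}, by the examples below. The proof in \cite{PS} uses $h=o(\Delta^\kappa)$ and $\iota>\psi$, which together imply \eqref{eq:extra}.

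The explicit choice $h=\cO(\Delta^{3/(2d+2)})$ of \cite{PS} is always admissible. It satisfies \eqref{eq:extra}, and since $\alpha>d/2$ we may take $\zeta=\eta=\alpha$, $\psi=(d+1)/2$ and $\epsilon=\alpha-d/2$, which gives $\kappa\le3/(2d+2)$.
\end{remark}

\begin{example}[The case $\kappa=1/4$]
Let $A$ be the negative Dirichlet Laplacian on $(0,\pi)^d$, $Q=e_1^{\otimes2}$ and $X_0=0$. The regularity conditions hold with all exponents. Take uniform meshes with $h\asymp\Delta^{1/4}$. The solution is $e_1$ times a scalar Ornstein--Uhlenbeck process, so $\widehat Q=\vartheta_\Delta(I_he_1)^{\otimes2}$ with $\vartheta_\Delta\to1$ in probability. With $c_h=\langle I_he_1,e_1\rangle\to1$,
\[
(I-\Pi_1)(\widehat Q-Q)e_1=\vartheta_\Delta c_h\,(I_he_1-c_he_1).
\]
On each cell near the center of the cube, $\partial_1^2(I_he_1-c_he_1)=c_he_1$ is bounded away from zero. Hence $\|I_he_1-c_he_1\|\gtrsim h^2\asymp\Delta^{1/2}$. But $N(0,\Gamma/T)$ is supported on the multiples of $e_1^{\otimes2}$, where $B\mapsto(I-\Pi_1)Be_1$ vanishes. So it is not the limit.
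\end{example}

\begin{example}[The case $\kappa<1-\iota$]
Let $A=1-\partial_x^2$ on $(0,\pi)$ with Neumann conditions, let $Q=0$, and take uniform meshes with $h\asymp\Delta^\kappa$. Choose $\nu\in(\iota-\frac12,\frac12-\kappa)$ and $X_0=\sum_{k\ge1}k^{-1-\nu}\cos(kx)\in\dot H^\iota$. Then
\[
X_0(0)-X_\Delta(0)=\sum_{k\ge1}k^{-1-\nu}\big(1-e^{-(1+k^2)\Delta}\big)\gtrsim\Delta^{\nu/2}.
\]
Therefore $T\|\widehat Q\|_\HS\ge\|I_h(X_\Delta-X_0)\|^2\gtrsim h\Delta^\nu$, and $\Delta^{-1/2}\|\widehat Q-Q\|_\HS\to\infty$.
\end{example}

\appendix

\section{Proofs}\label{sec:proofs}

Each scheme is considered under its own assumption from Section~\ref{sec:asym}. Assumption~\ref{as:basic} is the case $\gamma=\iota=0$ of Assumption~\ref{as:rate}. Put $\phi(x)=1\wedge x$. If $0\le r\le m$ and $c_k\ge0$ satisfy $\sum_k\lambda_k^rc_k<\infty$, then
\begin{equation}\label{eq:dc}
\sum_k\phi(\Delta\lambda_k)^mc_k\le\Delta^r\sum_k\lambda_k^rc_k,\quad\text{and the left side is $o(\Delta^r)$ if $r<m$.}
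\end{equation}
This follows from $\phi(x)^m\le x^r$ and dominated convergence.

\subsection{Proofs for Section~\ref{sec:samp}}

\begin{proof}[Proof of Lemma~\ref{lem:obs}]
(i) On each cell $K$, Poincar\'e's inequality gives $\|v-P_hv\|_{L^2(K)}\lesssim h|v|_{H^1(K)}$ \cite[Lemma~4.3.14]{BS}. Summing squares proves the case $r=1$. Interpolation with $\|I-P_h\|\le1$ gives the others.

(ii) The Sobolev spaces on $\cD$ form an interpolation scale \cite[Appendix~B]{McL}, so $\dot H^r\hookrightarrow H^r$ for $0\le r\le2$. Let $d/2<r\le2$. On a reference simplex $K_0$, the Bramble--Hilbert lemma, which is valid for fractional orders \cite{DS}, states that $\inf_\ell\|v-\ell\|_{H^r(K_0)}\lesssim|v|_{H^r(K_0)}$, where $\ell$ ranges over affine functions. The interpolation error vanishes on affine functions, and it is bounded from $H^r(K_0)$ to $L^2(K_0)$ by Sobolev embedding. Rescaling gives $\|v-I_hv\|_{L^2(K)}\lesssim h^r|v|_{H^r(K)}$ on each cell, and we again sum squares.

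For $s>d/2$, the sum $\sum_k\lambda_k^{-s}e_k(x)^2$ is the squared norm of evaluation at $x$ on $\dot H^s$. It is bounded on $\overline\cD$ by Sobolev embedding. Since $(I_he_k)^2\le I_h(e_k^2)$ by convexity, the same bound holds with $I_he_k$ in place of $e_k$. Now integrate over $\cD$.
\end{proof}

\subsection{Key estimates}

\begin{lemma}\label{lem:dec}
Let $U=(U_i)_{i\le n}$ and $V=(V_i)_{i\le n}$ be square integrable in $H^n$, with $\E\|\sum_ia_iU_i\|^2\le\sigma^2|a|^2$ for all $a\in\R^n$. Put $F(U,V)=\sum_iU_i\otimes V_i$.
\begin{enumerate}[label=(\roman*)]
\item If $U$ and $V$ are independent, then $\E\|F(U,V)\|_\HS^2\le\sigma^2\sum_i\E\|V_i\|^2$.
\item If $(U,V)$ is centered Gaussian, then $\Var F(U,V)\le2\sigma^2\sum_i\E\|V_i\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $\|F(U,V)\|_\HS^2=\sum_k\|\sum_i\langle V_i,e_k\rangle U_i\|^2$ and condition on $V$.

For (ii), let $(U',V')$ be an independent copy of $(U,V)$. The two pairs $(U\pm U',V\pm V')/\sqrt2$ are again independent copies of $(U,V)$. The values of $F$ at these pairs differ by $F(U,V')+F(U',V)$. By (i),
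\[
2\Var F(U,V)=\E\|F(U,V')+F(U',V)\|_\HS^2\le4\sigma^2\sum_i\E\|V_i\|^2.\qedhere
\]
\end{proof}

For $\lambda\ge0$ define functions in $L^2=L^2(0,\infty)$ by
\[
f_i^\lambda(t)=e^{-\lambda(i\Delta-t)}\mathbf 1_{(0,i\Delta)}(t),\qquad g_i^\lambda=f_i^\lambda-f_{i-1}^\lambda .
\]
Let $g_i^A(t)$ be the diagonal operator with entries $g_i^{\lambda_k}(t)$. Then
\[
D_i:=Y_{i\Delta}-Y_{(i-1)\Delta}=\int g_i^A(t)\dd W_t,\qquad Z_i=\int g_i^0(t)\dd W_t .
\]

\begin{lemma}\label{lem:scalar}
For $\lambda,\mu\ge0$, $a\in\R^n$ and $1\le i\le n$,
\begin{align}
\Big\|\sum_ja_jg_j^\lambda\Big\|_{L^2}^2&\le4(\Delta\wedge\lambda^{-1})|a|^2,\label{eq:bessel}\\
\big|\Delta^{-1}\langle g_i^\lambda,g_i^\mu\rangle_{L^2}-1\big|&\le\phi(\Delta\lambda)+\phi(\Delta\mu).\label{eq:gram}
\end{align}
\end{lemma}

\begin{proof}
Let $q=e^{-\lambda\Delta}$ and $\chi_j=f_j^\lambda\mathbf 1_{[(j-1)\Delta,j\Delta)}$. The $\chi_j$ are orthogonal, and $\|\chi_j\|_{L^2}^2\le\Delta\wedge\lambda^{-1}$. Since $f_j^\lambda=\chi_j+qf_{j-1}^\lambda$,
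\[
g_j^\lambda=\chi_j-(1-q)f_{j-1}^\lambda=\chi_j-(1-q)\sum_{l=1}^{j-1}q^{l-1}\chi_{j-l}.
\]
This is a convolution with a sequence of $\ell^1$ norm at most $2$, so Young's inequality gives \eqref{eq:bessel}. The first equality also gives
\begin{align*}
\langle g_i^\lambda,g_i^\mu\rangle_{L^2}-\Delta
&=(1-e^{-\lambda\Delta})(1-e^{-\mu\Delta})\int_0^{(i-1)\Delta}e^{-(\lambda+\mu)t}\dd t\\
&\quad-\int_0^\Delta\big(1-e^{-(\lambda+\mu)t}\big)\dd t .
\end{align*}
This is a difference of two nonnegative numbers. The first is at most $\Delta\phi(\Delta\mu)$ and the second is at most $\Delta\phi(\Delta\lambda)+\Delta\phi(\Delta\mu)$, which proves \eqref{eq:gram}.
\end{proof}

Let $\theta=1$ if $O\ne I_h$, and $\theta=1\wedge\frac{1+\beta}2$ if $O=I_h$.

\begin{lemma}\label{lem:incr}
There is a sequence $\tau_N\to0$, independent of $T,\Delta,h$, such that for all $N\ge0$ and $a\in\R^n$,
\[
\E\Big\|\sum_ia_iO(I-\Pi_N)D_i\Big\|^2\le\tau_N\Delta^\theta|a|^2 .
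\]
\end{lemma}

\begin{proof}
The operator $G(t)=\sum_ia_i(I-\Pi_N)g_i^A(t)$ is diagonal and maps $H$ into $\dot H^2$. We have $\|OG(t)Q^{1/2}\|_\HS^2\le\sum_kw_kG(t)_{kk}^2$, where
\[
w_k=Q_{kk}\ \text{ if }O\ne I_h,\qquad w_k=\|A^{\alpha/2}Q^{1/2}\|^2\lambda_k^{-\alpha}\|I_he_k\|^2\ \text{ if }O=I_h .
\]
In the first case this follows from $\|O\|\le1$, and in the second from $Q^{1/2}=A^{-\alpha/2}(A^{\alpha/2}Q^{1/2})$. By It\^o's isometry, \eqref{eq:bessel} and $\Delta\wedge\lambda^{-1}\le\Delta^\theta\lambda^{\theta-1}$, the expectation is at most
\[
4\Delta^\theta|a|^2\sum_{k>N}w_k\lambda_k^{\theta-1}.
\]
If $O\ne I_h$, the sum is a tail of the trace of $Q$. If $O=I_h$, then $\alpha+1-\theta=d/2+2\delta$ with $\delta>0$. Lemma~\ref{lem:obs}(ii) with $s=d/2+\delta$ shows that the sum is $\lesssim\lambda_{N+1}^{-\delta}$.
\end{proof}

\subsection{The bias and the initial value}

\begin{lemma}\label{lem:bias}
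For every $i$,
\[
\big\|\Delta^{-1}\E(OD_i)^{\otimes2}-Q\big\|_\HS\le2\|\phi(\Delta A)Q\|_\HS+b_O ,
\]
where $b_I=0$, $b_{P_h}\lesssim h^{\gamma\wedge1}$, and
\[
b_{I_h}\le\omega_L\Delta^{-\tilde\epsilon/2}h^p+C_Lh^2\qquad\text{for all integers }L\ge0 .
\]
Here $\omega_L$ and $C_L$ do not depend on $T,\Delta,h,i$, and they satisfy $\omega_L\to0$ and $C_0=0$.
\end{lemma}

\begin{proof}
Put $m_{jk}=\Delta^{-1}\langle g_i^{\lambda_j},g_i^{\lambda_k}\rangle_{L^2}$. By It\^o's isometry, $M=\Delta^{-1}\E D_i^{\otimes2}$ has entries $m_{jk}Q_{jk}$. So \eqref{eq:gram} and the symmetry of $Q$ give $\|M-Q\|_\HS\le2\|\phi(\Delta A)Q\|_\HS$. This settles $O=I$. For $O=P_h$, apply Lemma~\ref{lem:obs}(i) to the last term in
\[
\|P_hMP_h-Q\|_\HS\le\|M-Q\|_\HS+2\|(I-P_h)Q\|_\HS .
\]

Let $O=I_h$. For a symmetric matrix $B$ with finitely many nonzero entries, put
\[
\Phi(B)=\sum_{j,k}m_{jk}B_{jk}\,(I_he_j\otimes I_he_k-e_j\otimes e_k).
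\]
Let $Q_N=\Pi_NQ\Pi_N$. Then $\Phi(Q_N)=\Delta^{-1}\E[(I_h\Pi_ND_i)^{\otimes2}-(\Pi_ND_i)^{\otimes2}]$, which tends to $\Delta^{-1}\E(I_hD_i)^{\otimes2}-M$ by Lemma~\ref{lem:incr}. It therefore suffices to bound $\Phi(Q_N)$ for large $N$.

Set $s=(d+\epsilon)/2$ and $\widetilde B=A^{\zeta/2}BA^{\eta/2}A^{-\epsilon/4}$. Then $\Phi(B)=\sym(J_-\Lambda J_+^*)$, where
\begin{gather*}
J_-=(I_h-I)A^{-p/2},\qquad J_+=(I_h+I)A^{-s/2},\qquad\Lambda_{jk}=\langle u_j,v_k\rangle_{L^2}\widetilde B_{jk},\\
u_j=\Delta^{-1/2}\lambda_j^{(p-\zeta)/2}g_i^{\lambda_j},\qquad v_k=\Delta^{-1/2}\lambda_k^{(d/2-\eta+\epsilon)/2}g_i^{\lambda_k}.
\end{gather*}
Lemma~\ref{lem:obs}(ii) gives $\|J_-\|\lesssim h^p$ and $\|J_+\|_\HS\lesssim1$. For unit vectors $y,z\in\ell^2$, the Cauchy--Schwarz inequality gives Schur's bound
\[
\Big|\sum_{j,k}y_j\Lambda_{jk}z_k\Big|\le\|\widetilde B\|\int\big|(y_ju_j(t))_j\big|\,\big|(z_kv_k(t))_k\big|\dd t\le\|\widetilde B\|\sup_{j,k}\|u_j\|_{L^2}\|v_k\|_{L^2}.
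\]
By \eqref{eq:bessel}, $\Delta^{-1}\lambda^c\|g_i^\lambda\|_{L^2}^2\lesssim\Delta^{-c_+}$ for $\lambda\ge\lambda_1$ and each fixed $c\le1$. Both $p-\zeta$ and $d/2-\eta+\epsilon$ are at most $1$, so
\begin{equation}\label{eq:Phi}
\|\Phi(B)\|_\HS\le\|J_-\|\,\|\Lambda\|\,\|J_+\|_\HS\lesssim\Delta^{-\tilde\epsilon/2}h^p\|\widetilde B\|.
\end{equation}

For $N\ge L$ write $\Phi(Q_N)=\Phi(Q_N-Q_L)+\Phi(Q_L)$. The last term has norm at most $C_Lh^2$, because $|m_{jk}|\le4$ and $\|I_he_j-e_j\|\lesssim\lambda_jh^2$. It vanishes for $L=0$. For $B=Q_N-Q_L$ we have $\|\widetilde B\|\le\|\widetilde Q-\Pi_L\widetilde Q\Pi_L\|$, where $\widetilde Q=(A^{\zeta/2}QA^{\eta/2})A^{-\epsilon/4}$. This norm tends to $0$ as $L\to\infty$, since $\widetilde Q$ is compact. Now apply \eqref{eq:Phi}.
\end{proof}

The initial value contributes the increments $x_i=(S(i\Delta)-S((i-1)\Delta))X_0$. Put $R=\sum_{i\le n}\|Ox_i\|^2$ and $\rho=(\E R^2)^{1/2}$.

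\begin{lemma}\label{lem:init}
We have $\rho\lesssim\Delta^{\iota\wedge1}$ if $O\ne I_h$, and $\rho\lesssim\Delta^{\iota\wedge1}+h^{2(\iota\wedge2)}$ if $O=I_h$. Moreover, $\rho\to0$ in the setting of Theorem~\ref{thm:cons}, and $\rho=o(\Delta^{1/2})$ in that of Theorem~\ref{thm:clt}.
\end{lemma}

\begin{proof}
Since $\sum_{i\ge1}(q^i-q^{i-1})^2\le1-q$ for $0\le q\le1$, we have for $0\le r\le\iota$
\[
\sum_i\|x_i\|_r^2\le R_r:=\sum_k\phi(\Delta\lambda_k)\lambda_k^r\langle X_0,e_k\rangle^2 .
\]
By \eqref{eq:dc} and dominated convergence on the probability space, the following hold in mean square: $R_0=\cO(\Delta^{\iota\wedge1})$; $R_0=o(\Delta^r)$ if $r\le\iota$ and $r<1$; and $R_r$ is bounded and tends to $0$. If $O\ne I_h$, then $R\le R_0$. If $O=I_h$, then Lemma~\ref{lem:obs}(ii) gives $R\lesssim R_0+h^{2r}R_r$ with $r=\iota\wedge2$. As $h^2=o(\Delta^{1/2})$ in Theorem~\ref{thm:clt}(C), this proves everything except the last claim for $O=I_h$ and $\iota<1$.

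In that case $d=1$. In each cell $K$ choose an interval of length $l=|K|\wedge\Delta^{1/2}$ that contains a maximum point of $|v|$ on $K$. The rescaled Sobolev inequality on this interval gives
\[
\|I_hv\|_{L^2(K)}^2\le|K|\max_Kv^2\lesssim\frac{|K|}{l}\Big(\|v\|_{L^2(K)}^2+l^{2\iota}|v|_{H^\iota(K)}^2\Big).
\]
Summing over $K$ and over $v=x_1,\dots,x_n$ yields $R\lesssim(1+h\Delta^{-1/2})(R_0+\Delta^\iota R_\iota)$. Hence $\rho=o(\Delta^\iota+h\Delta^{\iota-1/2})$, which is $o(\Delta^{1/2})$ by \eqref{eq:extra}.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:cons} and~\ref{sec:asym}}

\begin{proof}[Proof of Theorems~\ref{thm:cons} and~\ref{thm:rates}]
Expanding \eqref{eq:rv} gives
\begin{equation}\label{eq:split}
T\widehat Q=\sum_i(OD_i)^{\otimes2}+2\sym\sum_iOD_i\otimes Ox_i+\sum_i(Ox_i)^{\otimes2}.
\end{equation}
By Lemma~\ref{lem:incr} with $N=0$, Lemma~\ref{lem:dec} applies to $U_i=OD_i$ with $\sigma^2=\tau_0\Delta^\theta$. By part (ii) of that lemma, the first term in \eqref{eq:split} has variance at most $2n\sigma^4$. The second term is centered, since $X_0$ is independent of $W$. By part (i), its second moment is at most $4\sigma^2\rho\le2\sigma^4+2\rho^2$. The third term has norm at most $R$. With Lemma~\ref{lem:bias} and $0\le T-n\Delta<\Delta$, we obtain
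\begin{align}
\|\E\widehat Q-Q\|_\HS&\lesssim\|\phi(\Delta A)Q\|_\HS+b_O+T^{-1}(\Delta+\rho),\label{eq:bias}\\
\Var\widehat Q&\lesssim T^{-1}\Delta^{2\theta-1}+T^{-2}\rho^2.\label{eq:var}
\end{align}
By \eqref{eq:dc} with $m=2$ and $c_k=\|Qe_k\|^2$, the quantity $\|\phi(\Delta A)Q\|_\HS^2$ is $\cO(\Delta^{\gamma\wedge2})$. It always tends to $0$, and it is $o(\Delta)$ if $\gamma\ge1$.

Both theorems now follow by inserting Lemma~\ref{lem:init} and the bounds on $b_O$, with $L=0$, into \eqref{eq:bias} and \eqref{eq:var}. For the variance in case (C), note that $2\theta-1=\beta\wedge1$, and that $T^{-2}\Delta^{2(\iota\wedge1)}\lesssim T^{-1}\Delta$ because $\iota>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Here $\theta=1$. We have $b_O=o(\Delta^{1/2})$. This is immediate in cases (A) and (B). In case (C), Lemma~\ref{lem:bias} and the mesh conditions give $\limsup\Delta^{-1/2}b_{I_h}\lesssim\omega_L$ for every $L$. By \eqref{eq:bias} and Lemma~\ref{lem:init}, the bias is therefore $o(\Delta^{1/2})$. The last two terms of \eqref{eq:split} have second moments $\lesssim\Delta\rho+\rho^2=o(\Delta)$. So \eqref{eq:linear} follows once we show that
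\[
\sum_i\big((OD_i)^{\otimes2}-Z_i^{\otimes2}\big)=\sym\sum_iU_i\otimes V_i,\qquad U_i=OD_i+Z_i,\quad V_i=OD_i-Z_i,
\]
has variance $o(\Delta)$.

By Lemma~\ref{lem:incr} and the independence of the $Z_i$, Lemma~\ref{lem:dec}(ii) applies with $\sigma^2\lesssim\Delta$. It thus suffices to prove $\max_i\E\|V_i\|^2=o(\Delta)$. Write
\[
V_i=(D_i-Z_i)+(O-I)\Pi_ND_i+(O-I)(I-\Pi_N)D_i .
\]
Expanding the square and using \eqref{eq:gram} gives $\|g_i^\lambda-g_i^0\|_{L^2}^2\le4\Delta\phi(\Delta\lambda)$. By It\^o's isometry and Lemma~\ref{lem:incr}, with $\tau_N$ chosen to serve for both $O$ and $I$,
\[
\Delta^{-1}\E\|V_i\|^2\lesssim\sum_k\phi(\Delta\lambda_k)Q_{kk}+\|(O-I)\Pi_N\|^2+\tau_N ,
\]
uniformly in $i$ and $N$. For fixed $N$, the first two terms tend to $0$ by \eqref{eq:dc} and Lemma~\ref{lem:obs}. Letting $N\to\infty$ afterwards proves \eqref{eq:linear}.

Finally, the $\xi_i=\Delta^{-1/2}Z_i$ are i.i.d.\ with law $N(0,Q)$, which does not depend on $\Delta$. By \eqref{eq:linear},
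\[
\Delta^{-1/2}(\widehat Q-Q)=\frac{\sqrt{n\Delta}}T\cdot\frac1{\sqrt n}\sum_{i=1}^n\big(\xi_i^{\otimes2}-Q\big)+o_{\mathbb P}(1).
\]
In a separable Hilbert space, normalized sums of centered, square integrable i.i.d.\ variables converge in distribution to the centered Gaussian law with the same covariance \cite[Chapter~10]{LT}. The entries $(j,k)$ and $(l,m)$ of $\xi_1^{\otimes2}$ have covariance $Q_{jl}Q_{km}+Q_{jm}Q_{kl}$, so the covariance operator of $\xi_1^{\otimes2}$ is $\Gamma$. Since $\sqrt{n\Delta}/T\to T^{-1/2}$, the limit is $N(0,\Gamma/T)$.
\end{proof}

\end{document}
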